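\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}{{[\,]}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Entropy and the complexity of the domain]{Entropy of Convex Functions and the Complexity of the Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cC_r(\Omega)$ be the set of convex functions in the unit ball of $L^r(\Omega)$, let $1\le p<r\le\infty$, and put $1/q=1/p-1/r$. For a polytope $\Omega\subset\R^d$ of volume one made of $m$ simplices, Gao and Wellner bounded the $\eps$-entropy of $\cC_r(\Omega)$ in $L^p$ by $Cm\eps^{-d/2}$. We show that the factor $m$ is never optimal. For $q>d/(d-1)$ the optimal factor is $m^{1-d/(q(d-1))}$. For polytopes with $n$ facets we obtain a power of $n$ whose exponent is bounded independently of the dimension, and which is optimal for bounded functions in $L^2$ when $d\ge3$. For $r<\infty$ we also determine the metric entropy and the bracketing entropy on every convex body and at every scale, up to constants independent of the body.
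\end{abstract}

\maketitle

\section{Introduction}

The covering number $N(\eps,T,\|\cdot\|_p)$ of a class of functions $T$ is the least number of closed $L^p$ balls of radius $\eps$ whose union contains $T$. Its logarithm, the metric entropy \cite{KT}, governs rates of convergence in many estimation problems \cite{YB}. The bracketing number $N_\br(\eps,T,\|\cdot\|_p)$ is defined in the same way, with balls replaced by brackets $\{f:\underline f\le f\le\overline f\}$ of size $\|\overline f-\underline f\|_p\le\eps$.

This paper concerns the class $\cC_r(\Omega)$ of convex functions $f$ with $\|f\|_r\le1$ on the interior of a convex body $\Omega\subset\R^d$, $d\ge2$. We fix $1\le p<r\le\infty$ and write
\[
H(\eps)=\log N(\eps,\cC_r(\Omega),\|\cdot\|_p),\qquad
H_\br(\eps)=\log N_\br(\eps,\cC_r(\Omega),\|\cdot\|_p),
\]
\[
\frac1q=\frac1p-\frac1r,\qquad q_*=\frac d{d-1}.
\]
We assume that $|\Omega|=1$. The general case follows by an affine map, with $\eps|\Omega|^{-1/q}$ in place of $\eps$. Unless stated otherwise, the positive constants $c,C,\eps_0$ and those implicit in $\lesssim$ and $\asymp$ depend only on $d,p,r$.

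We first recall what is known. Bronshtein \cite{Br} found the order $\eps^{-d/2}$ for bounded, uniformly Lipschitz convex functions. The Lipschitz condition was removed by Gao \cite{Ga} and Dryanov \cite{Dr} on intervals, and by Guntuboyina and Sen \cite{GS} on cubes. Guntuboyina \cite{Gu} treated $r<\infty$ on cubes.

The closest work to ours is that of Gao and Wellner \cite{GW}. Their Theorem 1.1 gives $H(\eps)\le Cm\eps^{-d/2}$ if $\Omega$ can be triangulated into $m$ simplices, and the same for $H_\br$ if $r=\infty$. For general bodies they prove an upper bound in terms of simplicial approximations, and deduce from it that
\begin{equation}\label{GWball}
H(\eps)\lesssim A(\eps^{-q(d-1)/2})\,\eps^{-d/2},\qquad
A(m):=\begin{cases}
1,&q<q_*,\\
(1+\log m)^{(d+1)/2},&q=q_*,\\
m^{1-q_*/q},&q>q_*.
\end{cases}
\end{equation}
They show that \eqref{GWball} is attained by the ball when $r=\infty$ and $p\ne q_*$. Doss \cite{Do} independently obtained the bracketing rate $\eps^{-d/2}$ for bounded functions on polytopes. Work on convex regression has used the bound linear in $m$ \cite{HW}, or has treated the number of facets as a constant \cite{KGGS}.

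Our first theorem finds the worst case over polytopes, jointly in $m$ and $\eps$.

\begin{theorem}\label{thm1}
Let $m\ge1$ be an integer, $0<\eps<\eps_0$, and $m_\eps=\min\{m,\eps^{-q(d-1)/2}\}$.

(i) If $\Omega$ can be triangulated into at most $m$ simplices, then
\[
H(\eps)\le CA(m_\eps)\,\eps^{-d/2}.
\]

(ii) Suppose $(p,r)\ne(q_*,\infty)$. There is such a polytope, independent of $\eps$ and with at most $m+d$ facets and at most $m+d$ vertices, for which
\[
H(\eps)\ge cA(m_\eps)\,\eps^{-d/2}.
\]

(iii) Under the hypothesis of (i), $\eps^{d/2}H_\br(\eps)$ is at most $CA(m_\eps)$ if $r=\infty$, at most $CA(m)$ if $d/2\le r<\infty$, and at most $Cm^{d/(2r)}$ if $r<d/2$.
\end{theorem}

For $q<q_*$, part (i) is contained in \eqref{GWball}. For $q\ge q_*$ it replaces $m$ by $A(m)=o(m)$.

By the upper bound theorem, a polytope with $n$ facets or $n$ vertices has a triangulation with $O(n^{\lfloor d/2\rfloor})$ simplices. So for $d\le3$ Theorem~\ref{thm1} also gives the optimal dependence on $n$. In higher dimensions it pays to avoid triangulating.

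\begin{theorem}\label{thm2}
Let $\Omega$ be a polytope. For $1\le j\le d-1$ put $q_j=jd/(d-j)$ if $\Omega$ is assumed to have at most $n$ facets, and $q_j=d/(d-j)$ if it is assumed to have at most $n$ vertices. If $q$ is none of the $q_j$, then for $0<\eps<1$,
\[
H(\eps)\le Cn^{\gamma}\eps^{-d/2},\qquad \gamma=\sum_{j=1}^{d-1}\Bigl(1-\frac{q_j}q\Bigr)_+.
\]
If $q$ is one of the $q_j$, this holds with an extra factor $(\log n)^{1+d/(2q)}$. When $r\ge d/2$, the same bounds hold for $H_\br$.
\end{theorem}

For $q<q_2$ the factor here is of order $A(n)$, which is optimal in the cases covered by Theorem~\ref{thm1} (ii). For example, take bounded convex functions in $L^2$ on polytopes with $n$ facets, $d\ge3$. The worst entropy for small $\eps$ is then of exact order
\[
n^{(d-2)/(2d-2)}\,\eps^{-d/2},
\]
whereas triangulating and applying \cite{GW} gives $n^{\lfloor d/2\rfloor}\eps^{-d/2}$. For facets we always have $\gamma<q/2$, because $q_j>j$.

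Both theorems rest on an estimate for arbitrary bodies, which needs a definition.

\begin{definition}
For a convex body $\Omega$ of any volume and an interior point $x$, let
\[
M(x)=(\Omega-x)\cap(x-\Omega),\qquad u(x)=\frac{|M(x)|}{|\Omega|},\qquad w(t)=\frac{|\{u\le t\}|}{|\Omega|}.
\]
For $|\Omega|=1$ and $0\le t\le1$, put $\alpha=d/(d+2q)$ and
\begin{equation}\label{I}
I(t)=\int_\Omega\max\{u,t\}^{\alpha-1}dx=1+(1-\alpha)\int_t^1w(s)s^{\alpha-2}\,ds.
\end{equation}
For real $k\ge1$, let $\tau_k\in(0,1]$ be the unique solution of $I(\tau)=k\tau^\alpha$.
\end{definition}

The set $x+M(x)$ is the Macbeath region of $x$. Up to a constant factor in $t$, the set $\{u\le t\}$ is the wet part of B\'ar\'any and Larman \cite{BL}, the complement of the floating body. It is convenient to invert $H$ and $H_\br$ by setting
\[
e_k=\inf\{\eps:H(\eps)\le k\},\qquad e_k^\br=\inf\{\eps:H_\br(\eps)\le k\}.
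\]

\begin{theorem}\label{thm3}
Let $\Omega$ be any convex body of volume one, and for $k\ge1$ put
\[
a_k=(k\tau_k)^{1/q},\qquad b_k=k^{-1/r}\Bigl(\int_{\{u\le\tau_k\}}u^{-p/r}dx\Bigr)^{1/p}.
\]
If $r<\infty$, then
\[
e_k\asymp a_k\qquad\text{and}\qquad e_k^\br\asymp a_k+b_k.
\]
In particular, $H_\br(\eps)$ is finite if and only if $\int_\Omega u^{-p/r}dx<\infty$. If $r=\infty$, then $e_k\le e_k^\br\lesssim a_k$.
\end{theorem}

For the ball, this shows that \eqref{GWball} is sharp for every finite $r$, including the power of the logarithm.

\begin{theorem}\label{thm4}
If $\Omega$ is a ball and $r<\infty$, then $H(\eps)\asymp A(\eps^{-q(d-1)/2})\eps^{-d/2}$ for $0<\eps<\eps_0$. The bracketing entropy has the same order if $p/r<2/(d+1)$, and is infinite otherwise.
\end{theorem}

\begin{remark}
Remark 1.7 of \cite{GW} asserts a lower bound linear in $m$ for regular polygons. By Theorem~\ref{thm1} (i), that assertion is incorrect. For $p=1$ and $r=\infty$ it already conflicts with \eqref{GWball}.
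\end{remark}

\begin{remark}\label{open}
Two questions about polytopes are not settled here. For the single pair $(p,r)=(q_*,\infty)$, we do not claim that the logarithmic factor in Theorem~\ref{thm1} is sharp. For $d\ge4$ and $q\ge q_2$, we do not determine the optimal dependence on $n$ in Theorem~\ref{thm2}.

Some change of behavior does occur for large $q$. Let $d=lD$ with $D\ge2$, and put $\zeta=d/(q(D-1))$. We show in Section~\ref{products} that the exponent of $n$ must be at least $l(1-\zeta)$ for facets, and at least $l-\zeta$ for vertices. The first bound tends to $q/4$ when $l=q/2$ and $D\to\infty$. The second equals $d/12$ when $q=2$ and $D=3$, so no exponent independent of $d$ is possible for vertices.
\end{remark}

\section{Proofs}

We write $B$ for the Euclidean unit ball and $|\cdot|$ for volume in the appropriate dimension. By John's theorem, a convex body has an affine image between $B$ and $dB$, and a symmetric one has a linear image between $B$ and $\sqrt dB$. The functions $u$ and $w$ are affine invariants.

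\subsection{Macbeath Regions}
In this subsection we cut $\Omega$ into cells on which $u$ is essentially constant. The construction is classical \cite{ELR,BL}.

\begin{lemma}[Cells]\label{cells}
There are countably many interior points $x_i$ with the following properties, where $v_i=u(x_i)$ and $Q_i(\lambda)=x_i+\lambda M(x_i)$. The sets $Q_i(1/10)$ are disjoint, the sets $Q_i(1/4)$ cover the interior of $\Omega$, and no point lies in more than $18^d$ of the sets $Q_i(1/2)$. For $x\in Q_i(1/2)$ we have $\frac12M(x_i)\subset M(x)\subset\frac32M(x_i)$, and hence $2^{-d}v_i\le u(x)\le2^dv_i$.
\end{lemma}

\begin{proof}
A vector $z$ lies in $M(x)$ exactly when $|\ell(x+z)-\ell(x)|\le\ell(x)$ for all affine $\ell$ that are nonnegative on $\Omega$. Hence, for $\lambda<1$ and $y\in x+\lambda M(x)$,
\[
(1-\lambda)M(x)\subset M(y)\subset(1+\lambda)M(x).
\]
This gives the last assertion. Take a maximal family for which the $Q_i(1/10)$ are disjoint. For each interior $x$, the set $x+\frac1{10}M(x)$ meets some $Q_i(1/10)$. Then $M(x)\subset\frac{11}9M(x_i)$, so $x\in Q_i(2/9)$. Finally, if $x\in Q_i(1/2)$, then $Q_i(1/10)$ lies in $x+\frac65M(x)$ and has volume at least $15^{-d}|M(x)|$. Comparing volumes bounds the overlap.
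\end{proof}

\begin{lemma}\label{half}
There is $\theta=\theta(d)\in(0,1)$ such that $w(\theta t)\le w(t)/2$ for $0<t\le1$.
\end{lemma}

\begin{proof}
Assume $B\subset\Omega\subset dB$, so that $u(0)\ge d^{-d}$, and put $t'=d^{-d}t/2$. The function $u^{1/d}$ is concave by the Brunn--Minkowski inequality, and it tends to zero at the boundary. On a ray from $0$ of length $R$, the set $\{u\le t'\}$ is therefore a final segment, say of length $\rho$. By concavity, for $0<\mu<1$ the set $\{u\le\mu^dt'\}$ is a final segment of length at most $\mu\rho$. Since
\[
R^d-(R-\mu\rho)^d\le d\mu\rho R^{d-1}\le d\mu\,(R^d-(R-\rho)^d),
\]
polar coordinates give $w(\mu^dt')\le d\mu\,w(t')$. Take $\mu=1/(2d)$.
\end{proof}

\subsection{A Convex Potential}
We need one convex function that is curved on all cells at once. For interior $x$, let $K_x=(\Omega-x)^\circ$ be the polar body, whose gauge is $\rho_x(\xi)=\max_{y\in\Omega}\ip{\xi}{y-x}$. Put
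\[
\Phi(x)=\log\int_{\R^d}e^{-\rho_x(\xi)}d\xi=\log(d!\,|K_x|).
\]
This is the universal barrier of Nesterov and Nemirovskii \cite{NN}. We include a proof of the standard properties that we use. Let $\|\cdot\|_x$ be the norm with unit ball $M(x)$.

\begin{lemma}[Potential]\label{pot}
The function $\Phi$ is smooth, and for every interior $x$:

(a) $e^{\Phi(x)}\asymp|K_x|\asymp1/|M(x)|$;

(b) $\ip{\nabla^2\Phi(x)z}{z}\asymp\|z\|_x^2$, and hence $\det\nabla^2\Phi(x)\asymp|M(x)|^{-2}$;

(c) $\ip{\nabla\Phi(x)}{y-x}\le d$ for all $y\in\Omega$;

(d) the convex function $g_x(y)=(1+\ip{\nabla\Phi(x)}{y-x})_+$ on $\Omega$ is at most $d+1$, and it vanishes outside a set of volume $C|M(x)|$.
\end{lemma}

\begin{proof}
We have $K_x\subset M(x)^\circ\subset K_x-K_x$. The Rogers--Shephard inequality gives $|K_x-K_x|\le4^d|K_x|$, and John's theorem gives $|M(x)||M(x)^\circ|\asymp1$. This proves (a).

Let $X$ be a random vector with density $e^{-\rho_x-\Phi(x)}$. Since $\rho_x(\xi)=\rho_0(\xi)-\ip\xi x$, differentiation gives $\nabla\Phi(x)=\E X$ and $\nabla^2\Phi(x)=\operatorname{Cov}X$. By homogeneity $\E\rho_x(X)=d$. For $y\in\Omega$, the variable $Y=\ip X{y-x}$ is at most $\rho_x(X)$. Thus $\E Y_+\le d$, which proves (c).

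Choose coordinates with $B\subset M(x)\subset\sqrt dB$. Then $K_x\subset B$ and $|K_x|\gtrsim1$, so the density of $X$ is at most $Ce^{-|\xi|}$. For a unit vector $z$, the variable $\ip Xz$ therefore has bounded density and bounded second moment. This proves (b), and shows that $\E|\ip Xz|\gtrsim\|z\|_x$ for all $z$. If $g_x(y)>0$, then $\E|Y|=2\E Y_+-\E Y\le2d+1$. Hence $\|y-x\|_x\lesssim1$, and (d) follows.
\end{proof}

\subsection{On a Single Cell}
We use Bronshtein's theorem \cite{Br} in the following form. The convex functions on a fixed cube in $\R^d$ that are bounded by $1$ and $1$-Lipschitz have $\eta$-entropy at most $C\eta^{-d/2}$ in the supremum norm.

\begin{lemma}\label{local}
Consider the convex functions $f$ with $\|f\|_{L^r(Q_i(1/2))}\le Lv_i^{1/r}$. On $Q_i(1/4)$ they satisfy $|f|\le CL$, and for every $k\ge1$ they are covered there by at most $e^k$ brackets of uniform width $CLk^{-2/d}$.
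\end{lemma}

\begin{proof}
Let $x\in Q_i(3/8)$. By convexity,
\[
2f(x+z)-f(x+2z)\le f(x)\le\tfrac12\bigl(f(x+z)+f(x-z)\bigr).
\]
Averaging over $z\in\frac1{16}M(x_i)$ and using H\"older's inequality gives $|f(x)|\le CL$. In coordinates with $B\subset M(x_i)\subset\sqrt dB$, it follows that $f$ is $CL$-Lipschitz on $Q_i(1/4)$. The supremum of its supporting affine functions at points of $Q_i(1/4)$ extends it to a fixed cube, with bounds of the same order. Now apply Bronshtein's theorem.
\end{proof}

\subsection{General Upper Bound: Theorem \ref{thm3}}
Put
\[
E(t)=t^{1-\alpha}I(t)=\int_\Omega\min\{1,(t/u)^{1-\alpha}\}\,dx.
\]
Then $E(\tau_k)=k\tau_k$, and $w(\lambda t)\le\lambda E(t)$ for $\lambda\ge1$. Since $I$ decreases and $E$ increases, we have $\lambda^{-1/\alpha}\tau_k\le\tau_{\lambda k}\le\lambda^{-1}\tau_k$. Also
\[
k^{-p/r}\int_{\{\tau_{\lambda k}<u\le\tau_k\}}u^{-p/r}dx\le(k\tau_{\lambda k})^{-p/r}\,k\tau_k.
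\]
So for fixed $\lambda\ge1$, with constants depending also on $\lambda$,
\begin{equation}\label{doubling}
a_{\lambda k}\asymp a_k,\qquad a_{\lambda k}+b_{\lambda k}\asymp a_k+b_k.
\end{equation}
For bounded $k$ the upper bounds are immediate. Indeed, $\tau_1=a_1=1$, and every $f\in\cC_r(\Omega)$ satisfies $\|f\|_p\le1$ and, by Lemma~\ref{local}, $|f|\le Cu^{-1/r}$. By \eqref{doubling} it therefore suffices to reach the stated accuracy with $e^{Ck}$ balls or brackets.

Write $\tau=\tau_k$, $J_1=\{i:v_i>\tau\}$ and $J_0=\{i:v_i\le\tau\}$. For $i\in J_1$ put $k_i=(v_i/\tau)^\alpha$. By Lemma~\ref{cells},
\begin{equation}\label{budget}
\tau\sum_{J_1}k_i+\sum_{J_0}v_i=\sum_iv_i\min\{1,(\tau/v_i)^{1-\alpha}\}\asymp k\tau.
\end{equation}

\emph{Large cells.} We record approximately how the norm of $f$ is shared among the cells, as in \cite[Section 2.4]{GW}. For $r<\infty$ and $f\in\cC_r(\Omega)$, put $\mu_i=\int_{Q_i(1/2)}|f|^r$, so that $\sum_i\mu_i\le18^d$, and let $n_i=1+\lfloor k\mu_i\rfloor$. For $r=\infty$ let $n_i=1$. By \eqref{budget}, $\sum_{J_1}n_i\lesssim k$, so the vector $(n_i)_{i\in J_1}$ has at most $e^{Ck}$ possible values.

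Given this vector, Lemma~\ref{local} places $f$ on $Q_i(1/4)$ in one of at most $e^{k_i}$ brackets of width $C(n_i/(kv_i))^{1/r}k_i^{-2/d}$. Assign each point of $\Omega_1=\bigcup_{J_1}Q_i(1/4)$ to one cell containing it. This produces $e^{Ck}$ brackets on $\Omega_1$. Since $v_ik_i^{-2q/d}=\tau k_i$ and $p/r+p/q=1$, H\"older's inequality bounds the $p$th power of their size by a constant times
\[
\sum_{J_1}(n_i/k)^{p/r}(\tau k_i)^{p/q}\lesssim(k\tau)^{p/q}=a_k^p.
\]

The rest of $\Omega$ has volume $O(k\tau)$ by \eqref{budget}, so the $L^p$ norm of $f$ there is $O(a_k)$. This proves the upper bound for $e_k$. If $r=\infty$, we use the bracket $[-1,1]$ there and obtain the bound for $e_k^\br$.

\emph{Small cells.} It remains to bracket $f$ outside $\Omega_1$ when $r<\infty$ and $b_k<\infty$. Let $S=\sum_{J_0}v_i^{p/q}$. By Lemma~\ref{cells},
\[
k^{-p/r}S\lesssim k^{-p/r}\int_{\{u\le2^d\tau\}}u^{-p/r}dx\lesssim b_k^p+a_k^p.
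\]
Enumerate $J_0$ and split it into consecutive groups $\Gamma_l$, closing a group as soon as its share of $S$ reaches $S/k$. There are at most $k+1$ groups, and each share is at most $S/k+\tau^{p/q}$.

Put $n_l'=1+\lfloor k\sum_{i\in\Gamma_l}\mu_i\rfloor$. Again $\sum_ln_l'\lesssim k$, so there are at most $e^{Ck}$ possible vectors $(n_l')$. Each determines a bracket, namely $|f|\le C(n_l'/(kv_i))^{1/r}$ on $Q_i(1/4)$ for $i\in\Gamma_l$. The $p$th power of its size is at most a constant times
\[
k^{-p/r}\bigl(S/k+\tau^{p/q}\bigr)\sum_l(n_l')^{p/r}\lesssim k^{-p/r}S+(k\tau)^{p/q}\lesssim a_k^p+b_k^p.
\]
This proves all the upper bounds in Theorem~\ref{thm3}.

\subsection{General Lower Bound: Theorem \ref{thm3}}
We perturb a power of $e^\Phi$ by small bumps. Fix $0<t\le1$ and $\eta>0$; below, $\eta$ will depend only on $d,p,r$. With $\theta$ from Lemma~\ref{half}, put
\[
J=\{i:v_i>2^{-d}\theta t\},\qquad U=\{u>4^{-d}\theta t\},\qquad G=(te^\Phi)^\eta\asymp(t/u)^\eta.
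\]
The set $J$ is finite. The cells $Q_i(1/4)$, $i\in J$, cover $\{u>\theta t\}$ and lie in the open set $U$.

Let $f_0$ be the supremum of $0$ and of the tangent affine functions of $G$ at points of $U$. Then $f_0$ is convex, $f_0\le G$, and $f_0=G$ on $U$. By Lemma~\ref{pot} (c), $f_0\le(1+\eta d)\sup_UG\lesssim1$.

Let $J'\subset J$, and let numbers $k_i\ge1$ be given for $i\in J'$. For each such $i$, use coordinates with $x_i=0$ and $B\subset M(x_i)\subset\sqrt dB$. On $\frac1{10}B$,
\[
\nabla^2f_0\ge\eta G\,\nabla^2\Phi\ge c(t/v_i)^\eta\,\mathrm{Id}.
\]
Place $\lceil k_i\rceil$ disjoint closed balls of radius $\rho=ck_i^{-1/d}$ in $\frac1{10}B$. On the ball with center $z$ put the bump $c'(t/v_i)^\eta\rho^2\phi((\cdot-z)/\rho)$, where $\phi\ge0$ is a fixed nonzero smooth function supported in $B$.

If $c'$ is small, adding any subfamily of the bumps to $f_0$ gives a locally convex, hence convex, function $f$. It satisfies
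\begin{equation}\label{size}
0\le f\lesssim\min\{1,(t/u)^\eta\}.
\end{equation}
In the original coordinates, the integral of the $p$th power of a bump in cell $i$ is of order
\begin{equation}\label{bump}
(t/v_i)^{\eta p}\,v_i\,k_i^{-1-2p/d}.
\end{equation}
Let $L$ be the total number of bumps. By the Varshamov--Gilbert lemma \cite[Lemma 4.7]{Ma}, there are at least $e^{L/8}$ subfamilies, any two of which differ in at least $L/4$ bumps.

Now let $r<\infty$, and choose
\[
t=\tau_k,\qquad \eta=(1-\alpha)/r,\qquad J'=J,\qquad k_i=\max\{1,(v_i/t)^\alpha\}.
\]
Since $(1-\alpha)/q=2\alpha/d$, the quantity \eqref{bump} is of order $t$ for every $i\in J$. By Lemma~\ref{half},
\[
tL\ge\sum_Jv_i\min\{1,(t/v_i)^{1-\alpha}\}\gtrsim E(t)-w(\theta t)\ge\tfrac12kt.
\]
So we have at least $e^{ck}$ convex functions at mutual $L^p$ distance at least $c(kt)^{1/p}$. By \eqref{size}, their $L^r$ norms are at most $C(kt)^{1/r}$. After normalization they lie in $\cC_r(\Omega)$ and are $ca_k$-separated. Replacing $k$ by a large multiple and using \eqref{doubling}, we get $e_k\gtrsim a_k$.

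For later use, note that the equation defining $\tau_k$ gives
\begin{equation}\label{aI}
a_k=\bigl(I(\tau_k)^{1/(1-\alpha)}/k\bigr)^{2/d}.
\end{equation}
We shall also need a lower bound that allows $r=\infty$.

\begin{lemma}[One Scale]\label{one}
Let $r\le\infty$, $0<t\le1$, $0<y\le w(t)$ and $k\ge\max\{1,y/t\}$. Then $e_k\gtrsim y^{1/q}(y/(kt))^{2/d}$.
\end{lemma}

\begin{proof}
Suppose $r<\infty$. If $\tau_k\le t$, then $I(\tau_k)\ge I(t)\ge yt^{\alpha-1}$. Otherwise $I(\tau_k)\ge kt^\alpha\ge yt^{\alpha-1}$. Now use \eqref{aI}.

For $r=\infty$, use the construction above with $\eta=1$, $J'=\{i\in J:v_i\le2^dt\}$ and all $k_i=s:=Ckt/y$. These cells cover $\{\theta t<u\le t\}$, so there are at least $cy/t$ of them. Thus $L\gtrsim sy/t$, and $L>8k$ if $C$ is large. By \eqref{size} and \eqref{bump}, we obtain more than $e^k$ convex functions, bounded by a constant, at mutual distance at least $cy^{1/p}s^{-2/d}$.
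\end{proof}

\subsection{Lower Bound for Brackets: Theorem \ref{thm3}}
Let $r<\infty$ and suppose $H_\br(\eps)\le k$. Fix a compact set $V\subset\{u\le\tau_k\}$ of positive measure in the interior of $\Omega$. Put $S_V=\int_Vu^{-p/r}dx$, and let $\pi$ be the probability measure on $V$ with density $u^{-p/r}/S_V$. For $n=\lceil k\rceil$ and $z=(z_1,\dots,z_n)\in V^n$, define
\[
f_z=c\max_{j\le n}\,(nu(z_j))^{-1/r}g_{z_j}.
\]
By Lemma~\ref{pot} (d), $f_z\in\cC_r(\Omega)$ for a suitable $c$, and $\|f_z\|_p^p\lesssim n^{1-p/r}\tau_k^{p/q}\lesssim a_k^p$.

If a bracket of size $\eps$ contains $f_z$, its upper function satisfies $\|\overline f\|_p\le\eps+Ca_k$. Moreover, all the $z_j$ lie in
\[
W=\{x\in V:\overline f(x)\ge c(nu(x))^{-1/r}\}.
\]
So $V^n$ is covered by at most $e^k$ such sets $W^n$, and one of them has $\pi(W)\ge1/e$. For that bracket,
\[
(\eps+Ca_k)^p\ge\int_W\overline f^{\,p}dx\ge c^pn^{-p/r}S_V/e.
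\]
Letting $V$ exhaust $\{u\le\tau_k\}$ gives $e_k^\br+a_k\gtrsim b_k$. Since $e_k^\br\ge e_k\gtrsim a_k$, we obtain $e_k^\br\gtrsim a_k+b_k$.

Finally, $b_k=\infty$ for all $k$ if $\int u^{-p/r}=\infty$, and otherwise $a_k+b_k\to0$ by dominated convergence. This completes the proof of Theorem~\ref{thm3}.

\subsection{The Wet Part of a Polytope}
For a fixed polytope, the volume of the wet part as $t\to0$ is governed by the number of flags \cite{Sc,BSW}. We need bounds that are uniform in the polytope. We obtain them by induction on the dimension, in the spirit of Andrews' bound for the number of vertices of a lattice polytope \cite{An}. In this subsection, constants depend on $d$ and on the exponents $\beta$ and $\sigma$.

Assume $B\subset\Omega\subset dB$, so that $u\asymp|M|$. If $x\in(1-h)\Omega$, then $x+hB\subset\Omega$, and Lemma~\ref{pot} (c) gives $|\nabla\Phi(x)|\le d/h$. The map $\nabla\Phi$ is injective. By Lemma~\ref{pot} (b),
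\begin{equation}\label{jac}
|V|\lesssim t^2|\nabla\Phi(V)|\qquad\text{for Borel sets }V\subset\{u\le t\}.
\end{equation}
In particular,
\begin{equation}\label{inner}
|\{u\le t\}\cap(1-h)\Omega|\lesssim t^2h^{-d}.
\end{equation}
Hence $w(t)\lesssim h+t^2h^{-d}$ for all $h>0$. This recovers the bound of \cite{BL},
\begin{equation}\label{BL}
w(t)\lesssim t^{1-\alpha_*},\qquad\alpha_*:=\frac{d-1}{d+1}.
\end{equation}

For a $(d-1)$-dimensional convex set $F$, we define $M_F,u_F,w_F$ within its affine hull.

\begin{lemma}[Descent]\label{descent}
Let $0<\beta<1$ and $\Lambda\ge1$. Let $\mathcal F$ be a family of at most $n$ polytopes of dimension $d-1$ with disjoint relative interiors, such that $w_F(s)\le\Lambda s^{1-\beta}$ for all $F\in\mathcal F$ and $s>0$.

(i) If the union of $\mathcal F$ is $\partial\Omega$, then
\[
w(t)\lesssim(\Lambda n^{1-\beta})^{d/(d+\beta)}\,t^{1-\sigma},\qquad\sigma=\frac{(d-1)\beta}{d+\beta}.
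\]

(ii) If $\mathcal F$ is the set of facets of the polar polytope $\Omega^\circ$, then
\[
w(t)\lesssim(\Lambda n^{1-\beta})^{1/(1+d\beta)}\,t^{1-\sigma},\qquad\sigma=\frac{(d-1)\beta}{1+d\beta}.
\]
\end{lemma}

\begin{proof}
We may assume $t\le1$. In both cases $\sum_F|F|\lesssim1$, so $\sum_F|F|^\beta\lesssim n^{1-\beta}$. The affine hull of each $F$ is at distance of order one from the origin.

(i) Let $x=(1-s)y$, where $y$ is in the relative interior of $F$ and $0<s\le1/2$. The convex set $M(x)$ contains $(1-s)M_F(y)$ and $sB$. Hence $u(x)\gtrsim s|F|u_F(y)$. For $h\le1/2$, the part of $\{u\le t\}$ outside $(1-h)\Omega$ therefore has volume at most a constant times
\[
\sum_F\int_0^h|F|\,w_F\Bigl(\frac{Ct}{s|F|}\Bigr)ds\lesssim\Lambda(nt)^{1-\beta}h^\beta.
\]
Add \eqref{inner} and choose $h=\frac12\bigl(t^{1+\beta}/(\Lambda n^{1-\beta})\bigr)^{1/(d+\beta)}$.

(ii) Let $V=\{t/2<u\le t\}\cap(1-h)\Omega$. For $x\in V$ write $\xi=\nabla\Phi(x)=sy$ with $y\in F\in\mathcal F$ and $0\le s\le C/h$. Apart from a null set of $\xi$, we have $s>0$ and $y$ lies in the relative interior of $F$.

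The nonnegative function $\rho_x$ is linear on the cone $T$ generated by $F$, and $\rho_x(\xi)\le d$ by Lemma~\ref{pot} (c). Hence $T\cap(2\xi-T)\subset2dK_x$. The convex set on the left contains $0$ and $\xi+sM_F(y)$. Comparing volumes gives $s^d|F|u_F(y)\lesssim|K_x|\lesssim1/t$. Therefore
\[
|\nabla\Phi(V)|\lesssim\sum_F\int_0^{C/h}s^{d-1}|F|\,w_F\Bigl(\frac C{ts^d|F|}\Bigr)ds\lesssim\Lambda n^{1-\beta}t^{\beta-1}h^{-d\beta}.
\]
Apply \eqref{jac} and sum over $t,t/2,t/4,\dots$. This gives
\[
w(t)\lesssim h+\Lambda n^{1-\beta}t^{1+\beta}h^{-d\beta},
\]
which also holds trivially for $h\ge1$. Choose $h$ to make the two terms equal.
\end{proof}

\begin{lemma}\label{wet}
Let $0<\sigma<1$. If $\Omega$ has at most $n$ facets, or at most $n$ vertices, then
\begin{equation}\label{weak}
w(t)\lesssim n^{\kappa(\sigma)}t^{1-\sigma},\qquad\kappa(\sigma)=\sum_{j=1}^{d-1}\Bigl(1-\frac\sigma{\sigma_j}\Bigr)_+,
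\end{equation}
where $\sigma_j=\frac{d-j}{d+j}$ for facets and $\sigma_j=\frac{d-j}{d-j+2}$ for vertices. If $\Omega$ can be triangulated into at most $m$ simplices and $\sigma<\alpha_*$, then
\begin{equation}\label{weakm}
w(t)\lesssim m^{1-\sigma/\alpha_*}t^{1-\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
In dimension one, $w(t)=\min\{t,1\}$ and \eqref{weak} holds with $\kappa=0$. For $\sigma\ge\alpha_*$ it follows from \eqref{BL}. For $\sigma<\alpha_*$, each part of Lemma~\ref{descent} provides exactly one $\beta\in(0,1)$ corresponding to $\sigma$.

Suppose $\Omega$ has at most $n$ facets. Each facet has at most $n$ facets of its own. By induction on $d$, Lemma~\ref{descent} (i) applies with $\Lambda$ such that
\begin{equation}\label{Lam}
\Lambda n^{1-\beta}=Cn^{\nu},\qquad\nu=\sum_{j=0}^{d-2}\Bigl(1-\beta\,\frac{d-1+j}{d-1-j}\Bigr)_+.
\end{equation}
The claim follows from the identity
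\[
\frac d{d+\beta}\Bigl(1-\beta\,\frac{d-1+j}{d-1-j}\Bigr)=1-\sigma\,\frac{d+j+1}{d-j-1}.
\]

If $\Omega$ has at most $n$ vertices, then $\Omega^\circ$ has at most $n$ facets. By the case just proved, Lemma~\ref{descent} (ii) applies with \eqref{Lam}. The identity needed now is
\[
\frac1{1+d\beta}\Bigl(1-\beta\,\frac{d-1+j}{d-1-j}\Bigr)=1-\sigma\,\frac{d-j+1}{d-j-1}.
\]

Finally, if $\Omega$ is triangulated into $m$ simplices, its boundary is triangulated into at most $(d+1)m$ simplices. By \eqref{weak}, Lemma~\ref{descent} (i) applies to these with $\Lambda=C$. The first identity with $j=0$ gives \eqref{weakm}.
\end{proof}

\subsection{Upper Bounds for Polytopes: Theorems \ref{thm1} and \ref{thm2}}\label{upper}
We return to the normalization $|\Omega|=1$. For real $n\ge1$ put $t_n=n^{-1/\alpha_*}$. The inequality $q>q_*$ is equivalent to $\alpha<\alpha_*$, and $(1-\alpha)(1-q_*/q)=1-\alpha/\alpha_*$. So \eqref{I} and \eqref{BL} give
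\[
I(t_n)\lesssim A(n)^{1-\alpha},\qquad n^{1-\alpha/\alpha_*}\le A(n)^{1-\alpha}.
\]
If $\tau_k\ge t_k$, then $I(\tau_k)\le I(t_k)$. Otherwise $I(\tau_k)\le kt_k^\alpha=k^{1-\alpha/\alpha_*}$. Hence $I(\tau_k)\lesssim A(k)^{1-\alpha}$ for every convex body.

Suppose $\Omega$ is triangulated into at most $m$ simplices. By \eqref{weakm} with a fixed $\sigma<\min\{\alpha,\alpha_*\}$,
\[
\int_0^{t_m}w(s)s^{\alpha-2}ds\lesssim m^{1-\sigma/\alpha_*}t_m^{\alpha-\sigma}=m^{1-\alpha/\alpha_*}.
\]
Thus $I(0)\lesssim A(m)^{1-\alpha}$, and \eqref{aI} yields
\begin{equation}\label{psi}
a_k\lesssim\psi(k):=\bigl(A(\min\{m,k\})/k\bigr)^{2/d}.
\end{equation}

To return to $H$, put $k_\eps=A(m_\eps)\eps^{-d/2}$. In each of the three cases defining $A$, one checks that $A(\min\{m,k_\eps\})\asymp A(m_\eps)$, so $\psi(k_\eps)\asymp\eps$. Also $\psi(\lambda k)\le C\lambda^{-c}\psi(k)$ for $\lambda\ge1$. Consequently, for $\eps<\eps_0$,
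\begin{equation}\label{invert}
\begin{aligned}
e_k\lesssim\psi(k)\text{ for all }k\quad&\Longrightarrow\quad H(\eps)\lesssim k_\eps,\\
e_k\gtrsim\psi(k)\text{ for all }k\quad&\Longrightarrow\quad H(\eps)\gtrsim k_\eps,
\end{aligned}
\end{equation}
and likewise for brackets. With Theorem~\ref{thm3}, this proves Theorem~\ref{thm1} (i) and the case $r=\infty$ of (iii).

Next, for any body with $I(0)<\infty$ and $0<\eps<1$, we claim that
\begin{equation}\label{I0}
H(\eps)\lesssim I(0)^{1/(1-\alpha)}\eps^{-d/2},\qquad\text{and the same for $H_\br$ if }r\ge d/2.
\end{equation}
Put $\tau'=(I(0)/k)^{1/\alpha}\ge\tau_k$. Then $a_k\le(k\tau')^{1/q}=(I(0)^{1/(1-\alpha)}/k)^{2/d}$. The condition $r\ge d/2$ is equivalent to $p/q\ge\alpha$, and under it
\[
b_k^p\le k^{-p/r}(\tau')^{p/q-\alpha}I(0)=(k\tau')^{p/q}.
\]
This proves \eqref{I0}, and hence Theorem~\ref{thm1} (iii) for $r\ge d/2$.

If $r<d/2$, note that $u\ge|\Delta|u_\Delta$ on each simplex $\Delta$ of the triangulation. By \eqref{weak} for simplices,
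\[
\int_\Omega u^{-p/r}dx\lesssim\sum_\Delta|\Delta|^{1-p/r}\le m^{p/r}.
\]
So $a_k+b_k\lesssim m^{1/r}k^{-2/d}$, which completes the proof of (iii).

For Theorem~\ref{thm2}, observe that $q_j=\frac d2(1/\sigma_j-1)$. Thus $\kappa(\alpha)=(1-\alpha)\gamma$, and $q=q_j$ exactly when $\alpha=\sigma_j$. If $\alpha$ is none of the $\sigma_j$, then $\kappa$ is affine near $\alpha$, with some slope $-\mu$. Using \eqref{weak} at $\sigma=\alpha\pm\eta$ for a small fixed $\eta$, we get
\[
w(s)s^{\alpha-1}\lesssim n^{\kappa(\alpha)}\min\{(sn^\mu)^\eta,(sn^\mu)^{-\eta}\}.
\]
Hence $I(0)\lesssim n^{\kappa(\alpha)}$. If $\alpha=\sigma_j$, the exponents $\alpha$ and $\alpha-\eta$ give the bound $n^{\kappa(\alpha)}\min\{1,n^Cs^\eta\}$ instead, so $I(0)\lesssim n^{\kappa(\alpha)}\log n$. Since $1/(1-\alpha)=1+d/(2q)$, Theorem~\ref{thm2} follows from \eqref{I0}.

\subsection{Lower Bounds for Polytopes and the Ball: Theorems \ref{thm1} and \ref{thm4}}\label{lower}
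The extremal polytopes are approximations of the ball. The case $l>1$ of the next lemma is needed only for Remark~\ref{open}.

\begin{lemma}\label{shell}
Let $d=lD$, $0<\delta\le1$, and $\Omega_0=\{x\in(\R^D)^l:\sum_i|x_i|\le1\}$. If $(1-\delta^2/2)\Omega_0\subset\Omega\subset\Omega_0$, then $w(C\delta^{d-l+2})\gtrsim\delta^2$.
\end{lemma}

\begin{proof}
The points with $1-\delta^2<\sum_i|x_i|<1-\delta^2/2$ and all $x_i\ne0$ lie in $\Omega$ and fill a volume of at least $c\delta^2$. Fix such an $x$, put $\omega_i=x_i/|x_i|$, and let $z\in M(x)$. From $\sum_i|x_i\pm z_i|\le1$ we get $|\sum_i\ip{z_i}{\omega_i}|\le\delta^2$, and then
\[
\sum_i\bigl(|x_i+z_i|-\ip{x_i+z_i}{\omega_i}\bigr)\le2\delta^2.
\]
So the component of $z_i$ orthogonal to $\omega_i$ has length at most $2\delta$. As $|z_i|\le1$, it follows that $|M(x)|\lesssim\delta^2\delta^{l(D-1)}$.
\end{proof}

For $0<\delta\le1$, let $P$ be the convex hull of a maximal $\delta$-separated subset of the unit sphere in $\R^d$. Every unit vector is within $\delta$ of a vertex, so $(1-\delta^2/2)B\subset P$. Hence the vertices of a facet are within $\delta$ of its outer unit normal. Each vertex therefore belongs to a bounded number of faces. The barycentric subdivision of $P$ thus has $O(\delta^{-(d-1)})$ simplices, and this also bounds the numbers of facets and vertices.

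Take $\delta=C_0m^{-1/(d-1)}$, with $C_0$ so large that these numbers are at most $m$, and let $P_m$ be $P$ scaled to volume one. If this $\delta$ exceeds $1$, let $P_m$ be a simplex. Lemma~\ref{shell}, with $l=1$ and $C_0t^{1/(d+1)}$ in place of $\delta$, shows that $P_m$ satisfies
\begin{equation}\label{wlow}
w(C_1t)\gtrsim t^{1-\alpha_*}\qquad(t_m\le t\le1).
\end{equation}
Here we take $C_1\ge C_0^{d+1}$, so that \eqref{wlow} is trivial when $C_0t^{1/(d+1)}>1$. The ball satisfies \eqref{wlow} with $m=\infty$ and $t_\infty=0$.

We claim that \eqref{wlow} implies $e_k\gtrsim\psi(k)$, unless $(p,r)=(q_*,\infty)$.

If $q<q_*$, apply Lemma~\ref{one} with $t=y=1$.

If $q>q_*$, put $n=\min\{m,k\}$ and apply Lemma~\ref{one} with $t=\min\{1,C_1t_n\}$ and $y=cnt$. This is allowed because $nt_n=t_n^{1-\alpha_*}$. We obtain
\[
e_k\gtrsim n^{-2/(q(d-1))}(n/k)^{2/d}=\psi(k).
\]

If $q=q_*$ and $r<\infty$, put $n=\min\{m,\sqrt k\}$. By \eqref{I} and \eqref{wlow}, $I(t_n)\gtrsim1+\log n$. Either $\tau_k\le t_n$ and $I(\tau_k)\ge I(t_n)$, or else $I(\tau_k)\ge kt_n^\alpha=k/n\ge n$. In both cases $I(\tau_k)\gtrsim1+\log\min\{m,k\}$. Theorem~\ref{thm3} and \eqref{aI} give the claim, since now $1/(1-\alpha)=(d+1)/2$.

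By \eqref{invert}, Theorem~\ref{thm1} (ii) follows. The estimate of $H$ in Theorem~\ref{thm4} follows in the same way, because \eqref{psi} and \eqref{invert} hold with $m=\infty$ for every body.

For the ball, \eqref{BL} and \eqref{wlow} give $w(t)\asymp t^{2/(d+1)}$ on $(0,1]$. So $u^{-p/r}$ is integrable exactly when $p/r<2/(d+1)$. In that case $\int_{\{u\le t\}}u^{-p/r}dx\lesssim t^{-p/r}w(t)$, whence $b_k\lesssim a_k$. This finishes the proof of Theorem~\ref{thm4}.

\subsection{Products and Sums: Remark \ref{open}}\label{products}
By Lemma~\ref{one}, if $0<t\le1$ and $0<y\le w(t)$, then
\begin{equation}\label{liminf}
\liminf_{\eps\to0}\eps^{d/2}H(\eps)\gtrsim y^{1+d/(2q)}/t.
\end{equation}
Let $d=lD$, let $n$ be large, and let $P\subset\R^D$ be the polytope constructed above with $\delta=n^{-1/(D-1)}$. It has $O(n)$ facets and vertices, and $w_P(C\delta^{D+1})\gtrsim\delta^2$.

The product $P^l$ has $O(n)$ facets, and its function $u$ is the product of those of the factors. So \eqref{liminf} applies with $t\asymp\delta^{l(D+1)}$ and $y\asymp\delta^{2l}$, and gives $n^{l(1-\zeta)}$.

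The convex hull of the $l$ copies of $P$ in the coordinate subspaces of $(\R^D)^l$ has $O(n)$ vertices, and it satisfies the hypothesis of Lemma~\ref{shell}. So \eqref{liminf} applies with $t\asymp\delta^{d-l+2}$ and $y\asymp\delta^2$, and gives $n^{l-\zeta}$.

\end{document}
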